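\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}

\title[Profinite rigidity via isotropic subspaces]{Profinite rigidity of K\"ahler groups: a proof by isotropic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

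\begin{abstract}
This paper gives a short proof of the theorem of Hughes, Llosa Isenrich, Py, Stover, and Vidussi that products of surface groups are profinitely rigid amongst residually finite K\"ahler groups, including its holomorphic form for aspherical manifolds. The tools are the isotropic subspace form of the Castelnuovo--de Franchis theorem, $3\times3$ unipotent matrices, and the Lefschetz fixed point formula. The same tools reprove the profinite invariance of orbifold fibrations, from which that of the BNS invariant follows by linear algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite covers of a compact K\"ahler manifold $X$ are recorded by the profinite completion $\wh{\pi_1(X)}$, which for projective $X$ is the algebraic fundamental group. This paper is about the following problem.

\begin{question}
When can $\pi_1(X)$, or the manifold $X$ itself, be recognised from $\wh{\pi_1(X)}$?
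\end{question}

Serre's conjugate varieties \cite{Ser64} show that this is not always possible. For products of curves, Hughes, Llosa Isenrich, Py, Stover, and Vidussi \cite{HLPSV} obtained a positive answer, and our purpose is to give a simpler proof of it. The three lettered theorems below are all due to them and carry the same letters as in their paper.

\begin{thmx}\label{thm:A}
Let $S_1,\dots,S_r$ be closed oriented surfaces of genus at least $2$, where $r\ge1$. If $X$ is a compact K\"ahler manifold such that $\pi_1(X)$ is residually finite and
\[
\wh{\pi_1(X)}\cong\wh{\pi_1(S_1)}\times\dots\times\wh{\pi_1(S_r)},
\]
then $\pi_1(X)\cong\pi_1(S_1)\times\dots\times\pi_1(S_r)$. If $X$ is also aspherical, then the $S_i$ carry complex structures for which $X$ is biholomorphic to $S_1\times\dots\times S_r$.
\end{thmx}

The original proof finds maps from $X$ to curves by combining theorems of L\"uck--Osin and Gaboriau on $\ell^2$-Betti numbers with the fibration theorem of Napier--Ramachandran. It then identifies $\pi_1(X)$ using the finite presentation theorem of Bridson--Howie--Miller--Short \cite{BHMS13} and the separability theorem of Bridson--Wilton \cite{BW08}.

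The closest earlier work is a note of Catanese \cite{Cat25}, which gives a shorter argument when $\dim X=r$ and replaces asphericity by weaker conditions. Its fibrations come from the work of Green--Lazarsfeld and Beauville on jump loci, as do those in the pro-$\ell$ theorem of van Dobben de Bruyn \cite[Thm.~1.6]{vDdB}. Their genera are bounded either by a lemma of Zalesskii resting on Demushkin groups or by a second appeal to jump loci. Surjectivity on fundamental groups is inferred there from surjectivity on completions, a step that needs an argument (see Remark~\ref{rem:dense}).

We keep Catanese's plan of building one fibration for each factor, but use none of the results just listed. The main observation is that the vanishing of a cup product is witnessed by a homomorphism to a Heisenberg group, and that, read $p$-adically, such a homomorphism extends to the profinite completion. Isotropic subspaces of $H^1(S_i,\CC)$ therefore pass to $X$, where the classical isotropic subspace theorem turns them into fibrations, as it does in the discrete setting of \cite{Cat91,Cat00}. One trace computation shows that these fibrations induce an isomorphism of completions, and one commutator computation gives surjectivity on $\pi_1(X)$.

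\subsection*{Fibrations}

By a \emph{fibration} we mean a holomorphic surjection $f\colon X\to C$ with connected fibres, where $C$ is a closed Riemann surface. Fibrations with the same fibres differ by an isomorphism of their bases and will be identified. The multiple fibres of $f$ make $C$ an orbifold, and $\pi_1(X)$ surjects onto its orbifold fundamental group $\Gamma_f$. Call $f$ \emph{hyperbolic} if $\Gamma_f$ is a \emph{hyperbolic orbisurface group}, that is, a cocompact lattice in $\mathrm{PSL}_2(\R)$. The hyperbolic fibrations of $X$ are finite in number \cite{Del08}, and together they define the \emph{universal homomorphism} $\pi_1(X)\to\prod_f\Gamma_f$ of \cite{Llo20}.

In \cite{HLPSV}, Theorem~\ref{thm:A} is deduced from the next result, in which the groups need not be residually finite. Our proof of Theorem~\ref{thm:A} is independent of it, but the same observation proves it when applied to finite covers.

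\setcounter{thmx}{2}
\begin{thmx}\label{thm:C}
Suppose that $G$ and $H$ are K\"ahler groups with universal homomorphisms
\[
\phi=(\phi_i)\colon G\to\Gamma_1\times\dots\times\Gamma_r,\qquad
\psi=(\psi_i)\colon H\to\Sigma_1\times\dots\times\Sigma_s,
\]
and that $\Theta\colon\wh G\to\wh H$ is an isomorphism. Then $r=s$. After renumbering, $\Gamma_i\cong\Sigma_i$ for all $i$, and there are isomorphisms $\beta_i\colon\wh\Gamma_i\to\wh\Sigma_i$ with $\wh\psi_i\circ\Theta=\beta_i\circ\wh\phi_i$. Consequently $\im(\wh\phi)\cong\im(\wh\psi)$.
\end{thmx}

\subsection*{The BNS invariant}

Write $\Sigma^1(G)\subset H^1(G,\R)-\{0\}$ for the Bieri--Neumann--Strebel invariant. The following was proved in \cite{HLPSV} with twisted Alexander polynomials, and again by Suciu \cite{Suc26} with jump loci. Here it is a by-product.

\begin{thmx}\label{thm:D}
If $G$ and $H$ are K\"ahler groups with $\wh G\cong\wh H$, then some linear isomorphism $L\colon H^1(G,\Q)\to H^1(H,\Q)$ satisfies $(L\otimes\R)(\Sigma^1(G))=\Sigma^1(H)$.
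\end{thmx}

The further applications of Theorem~\ref{thm:C} in \cite{HLPSV}, such as Theorem~B there, are not revisited.

\subsection*{Outline}

Section~\ref{sec:prelim} sets up the three tools. Section~\ref{sec:products} proves Theorem~\ref{thm:A}, and a reader interested only in that result can stop there. Sections~\ref{sec:univ} and~\ref{sec:bns} prove Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a connected compact K\"ahler manifold. Cohomology has complex coefficients unless others are shown, so that $H^1(X)=H^1(\pi_1(X))$ is the space of \emph{characters}, meaning homomorphisms $\pi_1(X)\to(\CC,+)$. A subspace of $H^1$ is \emph{isotropic} if the cup product vanishes on it.

Homomorphisms between profinite groups are taken to be continuous. We use three textbook facts \cite[Ch.~2--3]{RZ10}. The finite index subgroups $K\le\Gamma$ correspond to the open subgroups $\wh K\le\wh\Gamma$. If $\phi$ is a surjection, then so is $\wh\phi$, and $\ker\phi$ has dense image in $\ker\wh\phi$. Finitely generated profinite groups are Hopfian: their surjective endomorphisms are injective.

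\subsection{Fibrations and isotropic subspaces}

A fibration is surjective on fundamental groups, since its fibres are connected. A \emph{smooth fibre} is a fibre over a regular value. The following dichotomy is well known; compare \cite[\S1]{vDdB}.

\begin{lemma}\label{lem:two}
Let $f\colon X\to C$ be a fibration with a smooth fibre $F$, and let $f'\colon X\to C'$ be a holomorphic surjection onto a Riemann surface. Then one of the following holds.
\begin{enumerate}
\item The map $f'$ is constant on every fibre of $f$, and $f'=f$ if $f'$ is a fibration.
\item We have $f'(F)=C'$, the group $f'_*\pi_1(F)$ has finite index in $\pi_1(C')$, and $f^*H^1(C)\cap f'^*H^1(C')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $(f,f')$ is an irreducible analytic subset of $C\times C'$. If it is a curve, then it is finite over both factors, and (1) follows from connectedness of fibres. Otherwise it is all of $C\times C'$, so $f'(F)=C'$. Lift $f'|_F$ to the cover of $C'$ corresponding to $f'_*\pi_1(F)$. The lift is holomorphic and nonconstant, so its image is both open and compact. Hence the cover is compact and the index is finite. Finally, a class in the intersection comes from a character of $\pi_1(C')$ vanishing on $f'_*\pi_1(F)$, so it is zero.
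\end{proof}

Our only source of fibrations is Catanese's version of the Castelnuovo--de Franchis theorem, which is a short consequence of the classical version for holomorphic $1$-forms and the Hodge decomposition.

\begin{thm}[{\cite[Thm.~1.10]{Cat91}; see also \cite[Ch.~2]{ABCKT}}]\label{thm:CdF}
If $V\subset H^1(X)$ is isotropic and $\dim V\ge2$, then there is a fibration $f\colon X\to C$ such that $V\subset f^*H^1(C)$ and $C$ has genus at least $\dim V$.
\end{thm}

By Lemma~\ref{lem:two}, no other fibration satisfies $V\subset f^*H^1(C)$.

\subsection{Characters of profinite completions}

Fix a prime $p$ and a field isomorphism $\CC\cong\overline{\Q}_p$. Continuity of a character of a profinite group will refer to the resulting $p$-adic topology on $\CC$. This device is familiar in profinite rigidity \cite{BMRS20}. We combine it with the standard description of cup products by unipotent matrices \cite{Dwy75}.

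\begin{lemma}\label{lem:transfer}
Let $K$ be a finitely generated group.
\begin{enumerate}
\item Every $a\in H^1(K)$ extends uniquely to a continuous character of $\wh K$, again denoted by $a$.
\item If $h\colon\pi_1(X)\to\wh K$ is a homomorphism with dense image, then $h^*a=a\circ h$ defines a linear injection $h^*\colon H^1(K)\to H^1(X)$ that takes isotropic subspaces to isotropic subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Two characters $a,b$ of a group satisfy $a\cup b=0$ exactly when there is a function $c$ with $c(xy)=c(x)+a(x)b(y)+c(y)$, that is, when
\[
\rho=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}
\]
is a homomorphism for some $c$. Take such a $\rho$ defined on $K$. The values of $a,b,c$ on a finite generating set lie in $p^{-n}\mathcal O$, for some $n\ge0$ and the ring of integers $\mathcal O$ of some finite extension of $\Q_p$. Thus $\rho$ takes values in the profinite group of such matrices with $a,b\in p^{-n}\mathcal O$ and $c\in p^{-2n}\mathcal O$, and so it extends continuously to $\wh K$.

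The case $b=c=0$ gives (1), with uniqueness coming from density. Uniqueness makes $h^*$ linear, and density of the image of $h$ makes it injective. If $a\cup b=0$, then the homomorphism $\rho\circ h$ shows that $h^*a\cup h^*b$ vanishes in $H^2(\pi_1(X))$, and hence in $H^2(X)$.
\end{proof}

The map $h^*$ need not respect complex conjugation or Hodge types. This is harmless, because Theorem~\ref{thm:CdF} applies to arbitrary complex subspaces.

\subsection{Finite covers and traces}\label{sec:traces}

Let $\Gamma$ be a hyperbolic orbisurface group, for example the fundamental group of a closed oriented surface of genus at least $2$. Such a group is residually finite and virtually torsion free. If $K\unlhd\Gamma$ is torsion free and of finite index, then $S_K=\HH/K$ is a closed Riemann surface of genus at least $2$. The finite group $Q=\Gamma/K=\wh\Gamma/\wh K$ acts on it faithfully and holomorphically, and freely if $\Gamma$ is torsion free. Lemma~\ref{lem:transfer} identifies $H^1(S_K)$ with the space of continuous characters of $\wh K$, and the action of $Q$ becomes
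\begin{equation}\label{eq:action}
(xa)(u)=a(x^{-1}ux)\qquad(x\in\wh\Gamma,\ u\in\wh K).
\end{equation}
By the Lefschetz fixed point formula, the traces of this action satisfy
\begin{equation}\label{eq:trace}
\tr(q)=2-|\Fix(q)|\quad\text{for }q\ne1,\qquad\text{whereas}\quad\tr(1)=b_1(S_K)\ge4.
\end{equation}

\section{Rigidity for direct products of Riemann surfaces}\label{sec:products}

The proof of Theorem~\ref{thm:A} needs one fact about profinite surface groups. It is known, since these groups are centre free and directly indecomposable \cite{MT08}, but it also follows at once from \eqref{eq:trace}.

\begin{lemma}\label{lem:commute}
Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least $2$. If $\wh\Gamma=AB$ for subgroups $A,B$ with $[A,B]=1$, then $A$ or $B$ is trivial.
\end{lemma}

\begin{proof}
Otherwise choose $x\in A$, $y\in B$, and a finite quotient $Q=\wh\Gamma/\wh K$ in which both are nontrivial. Since $A$ is normal and commutes with $y$, we have $[[u,x],y]=1$ for all $u\in\wh K$, where $[u,x]=u^{-1}x^{-1}ux$. By \eqref{eq:action}, it follows that $(x-1)(y-1)=0$ on $H^1(S_K)$. As $Q$ acts freely, \eqref{eq:trace} gives the contradiction
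\[
0=\tr(xy)-\tr(x)-\tr(y)+\tr(1)\ge2-2-2+4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $G=\pi_1(X)$ and $\Sigma_i=\pi_1(S_i)$, and let $g_i$ be the genus of $S_i$. Identify $\wh G$ with $\prod\wh\Sigma_i$, and let $h_i\colon G\to\wh\Sigma_i$ be the projections.

\smallskip\noindent\emph{Step 1: the fibrations.}
Choose an isotropic subspace $L_i\subset H^1(\Sigma_i)$ of dimension $g_i$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:CdF}, there is a fibration $f_i\colon X\to C_i$ onto a curve of genus at least $g_i$ with $h_i^*L_i\subset f_i^*H^1(C_i)$. Let $\phi_i\colon G\to\Gamma_i=\pi_1(C_i)$ be the induced surjection, and set
\[
\phi=(\phi_1,\dots,\phi_r)\colon G\longrightarrow P=\Gamma_1\times\dots\times\Gamma_r.
\]

\smallskip\noindent\emph{Step 2: $\phi$ is injective.}
A nonzero element of $h_i^*L_i$, viewed as a character of $\wh G$, is nontrivial on $\wh\Sigma_i$ and factors through $\wh\phi_i$. Hence $\wh\phi_i(\wh\Sigma_i)\ne1$, and Lemma~\ref{lem:commute} shows that $\wh\phi_i$ kills $\prod_{j\ne i}\wh\Sigma_j$. It therefore restricts to a surjection $\wh\Sigma_i\to\wh\Gamma_i$. Comparing abelianisations, $C_i$ has genus at most $g_i$, hence exactly $g_i$. Thus $\Gamma_i\cong\Sigma_i$, and the surjection is an isomorphism by the Hopf property. So $\wh\phi$ is an isomorphism, and $\phi$ is injective because $G$ is residually finite.

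\smallskip\noindent\emph{Step 3: $\phi$ is surjective.}
We may assume that $r\ge2$. Let $N_j=\ker\phi_j$ and $i\ne j$. The closure of $N_j$ is $\ker\wh\phi_j$, which contains $\wh\Sigma_i$, so $\phi_i(N_j)$ is dense in $\wh\Gamma_i$. In particular $f_i\ne f_j$. As $N_j$ contains the image of the fundamental group of a smooth fibre of $f_j$, Lemma~\ref{lem:two} shows that $\phi_i(N_j)$ has finite index in $\Gamma_i$. Being also dense, it equals $\Gamma_i$.

Now apply the commutator argument of \cite{BM09,BHMS13}. Fix $i$, take any $r-1$ elements $x_j\in\Gamma_i$ indexed by $j\ne i$, and choose $n_j\in N_j$ with $\phi_i(n_j)=x_j$. The iterated commutator of the $n_j$ lies in every $N_j$ with $j\ne i$, so $\phi$ sends it to the iterated commutator of the $x_j$ in the factor $\Gamma_i\le P$. Hence $\phi(G)$ contains the term $\gamma_{r-1}(P)$ of the lower central series, where $\gamma_1(P)=P$. In the finitely generated nilpotent group $P/\gamma_{r-1}(P)$, every proper subgroup lies in a maximal subgroup, and maximal subgroups are normal of prime index. Since $\phi(G)$ is dense in $\wh P$, it follows that $\phi(G)=P$. Thus $G\cong\prod\Sigma_i$.

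\smallskip\noindent\emph{Step 4: the aspherical case.}
As in \cite{HLPSV}, we finish with an argument of Siu \cite{Siu80}. If $X$ is aspherical, then $f=(f_1,\dots,f_r)\colon X\to\prod C_i$ is a holomorphic homotopy equivalence. So $\dim X=r$, the degree of $f$ is one, and the K\"ahler class of $X$ is a pullback under $f$. A component of a fibre of positive dimension would then have volume zero, so all fibres are finite. Every point of a fibre contributes positively to the degree, so $f$ is bijective and hence biholomorphic. Since $C_i$ has genus $g_i$, this completes the proof.
\end{proof}

\begin{remark}\label{rem:dense}
Step 3 is not a formal consequence of density. If a surface group $\Gamma$ maps onto an infinite group with no nontrivial finite quotient, then the associated fibre product is a proper subgroup of $\Gamma\times\Gamma$ that surjects onto both factors and is dense in $\wh\Gamma\times\wh\Gamma$.
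\end{remark}

\section{Profinite invariance of the universal homomorphism}\label{sec:univ}

This section proves Theorem~\ref{thm:C}. Write $G=\pi_1(X)$, and for a fibration $f$ let $N_f$ be the kernel of $G\to\Gamma_f$. We use two standard properties of the orbifold base; see \cite[Lem.~4.2]{Cat03} and \cite[Ch.~2]{Py}.
\begin{enumerate}
\item[(O1)] The group $N_f$ is the image of $\pi_1(F)$ for any smooth fibre $F$.
\item[(O2)] If $f$ is hyperbolic, then it lifts to a holomorphic map $\widetilde X\to\HH$ from the universal cover, equivariant with respect to $G\to\Gamma_f$. Otherwise $\Gamma_f$ is virtually abelian.
\end{enumerate}

\subsection{Dense homomorphisms to profinite orbisurface groups}

The next proposition is the factorisation result at the centre of \cite[\S3]{HLPSV}. The point of the proof below is that holomorphic $1$-forms provide a canonical isotropic subspace on every finite cover, so that torsion needs no separate treatment.

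\begin{prop}\label{prop:factor}
Let $\Sigma$ be a hyperbolic orbisurface group and $h\colon G\to\wh\Sigma$ a homomorphism with dense image. Then $h(N_f)=1$ for some hyperbolic fibration $f$ of $X$.
\end{prop}

\begin{proof}
Let $K\unlhd\Sigma$ be torsion free and of finite index, and put $Q=\Sigma/K$. Let $X_K\to X$ be the Galois cover with fundamental group $h^{-1}(\wh K)$. Its deck group is $Q$, and $h$ maps $\pi_1(X_K)$ densely into $\wh K$. Lemma~\ref{lem:transfer} gives an injection $h^*\colon H^1(S_K)\to H^1(X_K)$, which is $Q$-equivariant by \eqref{eq:action}. The subspace
\[
V_K=h^*H^{1,0}(S_K)
\]
is isotropic, $Q$-invariant, and of dimension at least $2$. Moreover $Q$ acts faithfully on it. Indeed, an element acting trivially on $H^{1,0}(S_K)$ acts trivially on $H^1(S_K)$, and so is the identity by \eqref{eq:trace}.

Let $e_K\colon X_K\to C_K$ be the unique fibration with $V_K\subset e_K^*H^1(C_K)$. For $q\in Q$, the fibration $e_K\circ q$ has the same property. Hence $Q$ acts on $C_K$ so as to make $e_K$ equivariant, and $e_K$ descends to a fibration
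\[
f_K\colon X\longrightarrow C_K/Q.
\]
The action on $C_K$ is faithful because the action on $V_K$ is, so all but finitely many of its orbits have $|Q|$ points. The preimage in $X_K$ of a general fibre of $f_K$ thus has $|Q|$ components, which means that $X_K\to X$ is trivial over that fibre. By (O1),
\begin{equation}\label{eq:inK}
h(N_{f_K})\subset\wh K.
\end{equation}

We claim that $f_K$ does not depend on $K$. It is enough to compare $K$ with a smaller such subgroup $L$. Let $\pi\colon X_L\to X_K$ be the covering map. Holomorphic forms on $S_K$ pull back to holomorphic forms on $S_L$, so $\pi^*V_K\subset V_L$. The nonzero space $\pi^*V_K$ is therefore pulled back under both $e_L$ and $e_K\circ\pi$. By Lemma~\ref{lem:two}, $e_K\circ\pi$ is constant on the fibres of $e_L$. These map onto the fibres of $f_L$, so $f_K$ is constant on the latter, and $f_K=f_L$ by the same lemma.

Call this common fibration $f$. The subgroups $\wh K$ intersect trivially, so $h(N_f)=1$ by \eqref{eq:inK}. Then $\Gamma_f$ maps densely into $\wh\Sigma$, which is not virtually abelian, so $f$ is hyperbolic by (O2).
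\end{proof}

\subsection{Recovering the bases}

The following is a case of a theorem of Bridson, Conder, and Reid \cite[Thm.~1.1]{BCR16}. It too follows from \eqref{eq:trace}, by the classical link between the branching of a finite group action and its representation on homology; compare \cite{Roj07}.

\begin{lemma}\label{lem:signature}
Hyperbolic orbisurface groups with isomorphic profinite completions are isomorphic.
\end{lemma}

\begin{proof}
Identify the completions, and choose an open normal subgroup $U$ meeting both groups in torsion free subgroups. The quotient $Q$ by $U$ acts on the two corresponding surfaces, and by \eqref{eq:action} the two representations on $H^1$ are isomorphic. It suffices to show that, for either surface $S$, this representation determines the genus and the cone orders of the orbifold $S/Q$.

The genus is $\frac12\dim H^1(S)^Q$. For a nontrivial cyclic subgroup $Z\le Q$, let $n(Z)$ be the number of points of $S$ with stabiliser exactly $Z$. All stabilisers are cyclic, so \eqref{eq:trace} reads $2-\tr(q)=\sum_{Z\ni q}n(Z)$ for $q\ne1$. This determines $n(\langle q\rangle)$ by descending induction on the order of $q$. The number of cone points of order $m$ is $\frac{m}{|Q|}\sum_{|Z|=m}n(Z)$.
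\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $f_1,\dots,f_r$ be the hyperbolic fibrations of $X$, and put $M_i=\ker\wh\phi_i$, the closure of the image of $N_{f_i}$. Let $\mathcal M$ be the set of kernels of surjections from $\wh G$ onto profinite completions of hyperbolic orbisurface groups. Each $M_i$ belongs to $\mathcal M$, and by Proposition~\ref{prop:factor} every member of $\mathcal M$ contains some $M_i$.

Suppose that $M_i\subset M_j$. Then $N_{f_i}\subset N_{f_j}$, since $\Gamma_j$ is residually finite. By (O1) and (O2), the restriction of $f_j$ to a smooth fibre of $f_i$ lifts to $\HH$, so it is constant by the maximum principle. Lemma~\ref{lem:two} now gives $i=j$.

Thus $M_1,\dots,M_r$ are distinct and are precisely the minimal members of $\mathcal M$. This description involves only the profinite group $\wh G$, and it applies equally to $\wh H$. Hence $r=s$ and, after renumbering, $\Theta(\ker\wh\phi_i)=\ker\wh\psi_i$. The maps induced by $\Theta$ on the quotients are the required $\beta_i$, and $\Gamma_i\cong\Sigma_i$ by Lemma~\ref{lem:signature}.
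\end{proof}

\section{Application to the BNS invariant}\label{sec:bns}

Keep the notation of Theorem~\ref{thm:C}, and put $V_i=\phi_i^*H^1(\Gamma_i,\Q)$ and $W_i=\psi_i^*H^1(\Sigma_i,\Q)$. Like both earlier proofs, ours uses Delzant's theorem \cite[Thm.~1.1]{Del10}: a nonzero real character of $G$ lies outside $\Sigma^1(G)$ exactly when it belongs to some $V_i\otimes\R$, and likewise for $H$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:transfer}(1) and Theorem~\ref{thm:C}, composition with $\Theta^{-1}$ is a linear isomorphism $H^1(G)\to H^1(H)$ carrying each $V_i\otimes\CC$ onto $W_i\otimes\CC$. The conditions $L(V_i)\subset W_i$ form a system of linear equations in $L$ with rational coefficients. The determinant is nonzero at one complex solution, hence at some rational solution $L$. Then $L(V_i)=W_i$ because the dimensions agree, and Delzant's theorem gives the result.
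\end{proof}

\end{document}
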